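\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\x}{{\bf x}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\numberwithin{equation}{section}

\title[A subspace theorem with a fixed exceptional set]{A subspace theorem for polynomials in subgeneral position with an exceptional set independent of $\epsilon$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the subspace theorem with the optimal constant $2N-n+1$ for polynomials in $N$-subgeneral position on an $n$-dimensional projective variety, with an exceptional subvariety independent of $\epsilon$, the number field and the set of places, whenever $N\ge 100n^4$. For every $N>n$ we obtain the same conclusion, with a strictly smaller constant, unless the family has one explicit shape.
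\end{abstract}

\maketitle

\section{Introduction}

Roth's theorem \cite{R} bounds the order to which an algebraic number can be approximated by rationals, up to an arbitrary $\epsilon>0$ and finitely many exceptions. In the subspace theorem of Schmidt \cite{Sch} and Schlickewei \cite{Schl} the exceptions lie in finitely many linear subspaces, and one might expect new subspaces to keep appearing as $\epsilon$ decreases. Vojta \cite{V} showed that, apart from finitely many points, they do not. In this paper we prove such a statement for polynomials of higher degree. We first fix the notation.

For a place $v$ of a number field $k$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\Q$, and put $\|\cdot\|_v=|\cdot|_v^{[k_v:\Q_v]/[k:\Q]}$. For a vector or a polynomial, $\|\cdot\|_v$ is the maximum over its coordinates or coefficients. The height of $\x\in\P^m(k)$ and the Weil function of a homogeneous polynomial $Q$ are
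$$h(\x)=\sum_v\log\|\x\|_v,\qquad \lambda_{Q,v}(\x)=\log\frac{\|\x\|_v^{\deg Q}\,\|Q\|_v}{\|Q(\x)\|_v}.$$
The letter $S$ always denotes a finite set of places of $k$.

\vskip0.2cm\noindent
\textbf{Theorem A} (Schmidt, Schlickewei, Vojta; see \cite{V} and also \cite{FW,Ev}). {\it Let $L_1,\ldots,L_q$ be nonzero linear forms on $\P^n$ with algebraic coefficients. There is a finite union $Z$ of proper linear subspaces such that, for every number field $k$ containing the coefficients, every $S$ and every $\epsilon>0$,
$$\sum_{v\in S}\max_J\sum_{j\in J}\lambda_{L_j,v}(\x)\le(n+1+\epsilon)h(\x)$$
for all but finitely many $\x\in\P^n(k)\setminus Z$. Here $J$ runs over the sets for which $\{L_j\}_{j\in J}$ is linearly independent.}

\vskip0.2cm
Throughout, $V\subset\P^m$ is an irreducible projective variety over $\Qb$ of dimension $n\ge1$, and $Q_1,\ldots,Q_q$ are nonconstant homogeneous polynomials over $\Qb$, none vanishing identically on $V$. We put
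$$d=\operatorname{lcm}(\deg Q_1,\ldots,\deg Q_q),\quad \Delta=d^n\deg V,\quad \Lambda_S(\x)=\sum_{v\in S}\sum_{j=1}^q\frac{\lambda_{Q_j,v}(\x)}{\deg Q_j}.$$
A {\it field of definition} is a number field over which $V$ and all the $Q_j$ are defined.

\begin{definition}{\rm Let $q>N\ge n$. The polynomials $Q_1,\ldots,Q_q$ are in {\it $N$-subgeneral position} with respect to $V$ if no $N+1$ of them have a common zero on $V$.}
\end{definition}

For $N=n$, Corvaja and Zannier \cite{CZ} and Evertse and Ferretti \cite{EF2} bounded $\Lambda_S$ by $(n+1+\epsilon)h$ outside a proper closed subset. Quang extended their theorem as follows.

\vskip0.2cm\noindent
\textbf{Theorem B} (see \cite[Main Theorem]{Q}). {\it Let $Q_1,\ldots,Q_q$ be in $N$-subgeneral position with respect to $V$. For every field of definition $k$, every $S$ and every $\epsilon>0$,
$$\Lambda_S(\x)\le((N-n+1)(n+1)+\epsilon)h(\x)$$
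for all $\x\in V(k)$ outside a proper closed subset of $V$.}

\vskip0.2cm
For hyperplanes, Ru and Wong \cite{RWo} had obtained Nochka's constant $2N-n+1$. Heier and Levin \cite{HL} reached $\frac32(2N-n+1)$ for hypersurfaces under a B\'ezout condition, which holds on $\P^n$. Very recently Ru and Wang obtained Nochka's constant in general.

\vskip0.2cm\noindent
\textbf{Theorem C} (see \cite[Theorem 1.1]{RWa}). {\it Theorem B holds with $2N-n+1$ in place of $(N-n+1)(n+1)$.}

\vskip0.2cm
This constant is optimal. However, Theorems B and C are proved by applying the linear theorem to forms whose degree tends to infinity as $\epsilon\to0$. Their exceptional sets therefore depend on $\epsilon$, and the union of these sets could be Zariski dense. Our main result removes this dependence while keeping the optimal constant.

\vskip0.2cm\noindent
\textbf{Main Theorem.} {\it Let $Q_1,\ldots,Q_q$ be in $N$-subgeneral position with respect to $V$, where $N\ge100n^4$. Then there is a hypersurface $Z\not\supset V$, depending only on $V$ and the $Q_j$, with the following property. For every field of definition $k$, every $S$ and every $\epsilon>0$,
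$$\sum_{v\in S}\sum_{j=1}^q\frac{\lambda_{Q_j,v}(\x)}{\deg Q_j}\le(2N-n+1+\epsilon)h(\x)$$
for all but finitely many $\x\in V(k)\setminus Z$. The degree of $Z$ is bounded in terms of $q$, $d$ and $\deg V$.}

\vskip0.2cm
Our second result treats every $N>n$ and singles out the families for which Nochka's constant can be needed. For $I\subset\{1,\ldots,q\}$, let $\tr(I)$ be the transcendence degree of the $\Qb$-algebra generated by $\{Q_j\}_{j\in I}$ in the homogeneous coordinate ring of $V$.

\begin{definition}{\rm The family is {\it split} if there are disjoint nonempty sets $A,B\subset\{1,\ldots,q\}$ with $|A|+|B|=2N-n+1$ and $\tr(A)+\tr(B)=n+1$.}
\end{definition}

\begin{theorem}\label{gap}
Let $Q_1,\ldots,Q_q$ be in $N$-subgeneral position with respect to $V$, where $N>n$, and suppose that the family is not split. Put
$$\gamma=\min\left\{\frac1\Delta,\ \frac{N-n}{n(\Delta+1)}\right\}.$$
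For every $\epsilon>0$ there is a proper closed subset $Z_\epsilon\subset V$ such that, for every field of definition $k$ and every $S$,
$$\Lambda_S(\x)\le(2N-n+1-\gamma+\epsilon)h(\x)$$
for all but finitely many $\x\in V(k)\setminus Z_\epsilon$. In particular, the inequality of the Main Theorem holds, even with $\epsilon=0$, for all but finitely many points outside the fixed set $Z_\gamma$.
\end{theorem}

The value of $\gamma$ is best possible when $\Delta\ge2$ and $N\ge2n+n/\Delta$. Quang also allows coefficients outside $k$; in that generality his constant cannot be lowered. Both facts are shown in Section 4. We do not know whether the exceptional set can be made independent of $\epsilon$ for all split families with $n\le N<100n^4$. This includes the case of general position.

To prove the Main Theorem, we show that every subvariety of $V$ of positive dimension not contained in $Z$ carries Nochka-type weights giving a constant at most $2N-n+1$. Theorem C alone gives $2N-r+1$ on a subvariety of dimension $r$. The difficulty is that the auxiliary forms we need have unbounded degree. We control their common zeros by a construction modelled on the graded Pad\'e approximations of Chudnovsky \cite{Ch} and on Steinmetz's treatment of moving targets \cite{St}.

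\section{Some auxiliary results}

For $t\in\R^q$ and $I\subset\{1,\ldots,q\}$ we write $t(I)=\sum_{j\in I}t_j$ and $|t|=\sum_jt_j$, and we denote by $\one_I$ the indicator vector of $I$. The operations $t\wedge\theta=\min(t,\theta)$ and $t_+=\max(t,0)$ are taken coordinatewise, and $\{t>\theta\}$ means $\{j:t_j>\theta\}$. The coordinates of $\P^{q-1}$ are $y_1,\ldots,y_q$, and $y_I=(y_j)_{j\in I}$.

Let $Y\subset\P^{q-1}$ be an irreducible variety over $\Qb$ of dimension $r$, with homogeneous coordinate ring $R=\bigoplus R_u$ and $H(u)=\dim R_u$. Put
$$c(I)=c_Y(I)=r-\dim(Y\cap\{y_I=0\}),\qquad\text{where }\dim\varnothing=-1,$$
and let $\tr(I)$ be the transcendence degree of $\Qb[y_I]\subset R$. Noether normalization gives $\tr(I)\ge c(I)$.

The Chow form $F_Y$ is a polynomial in variables $u_{ij}$ $(0\le i\le r,\ 1\le j\le q)$, and is a form of degree $\deg Y$ in the maximal minors of $(u_{ij})$. To a monomial of $F_Y$ we attach the vector $p$ whose entry $p_j$ is its degree in $u_{0j},\ldots,u_{rj}$ divided by $\deg Y$. Thus $p\in[0,1]^q$ and $|p|=r+1$. For $t\ge0$ the {\it normalized Chow weight} is
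$$e(t)=e_Y(t)=\max_p\,p\cdot t.$$
It is monotone, homogeneous, subadditive and piecewise linear, and $e(\one_I)\deg Y$ is an integer. The {\it Hilbert weight} $S_Y(u,t)$ is the maximum of $\sum_i{\bf a}_i\cdot t$ over the bases $\{y^{{\bf a}_i}\}$ of $R_u$ consisting of monomials.

\begin{theorem}[{see \cite[Theorem 4.1]{EF1}, \cite[Proposition 2.11]{Mu}}]\label{EF}
For $t\ge0$ and $u>\deg Y$,
$$\frac{S_Y(u,t)}{uH(u)}\ge\frac{e(t)}{r+1}-\frac{(2r+1)\deg Y}{u}\max_jt_j.$$
The left side tends to $e(t)/(r+1)$ as $u\to\infty$.
\end{theorem}

Part (a) of the next lemma is the Chow weight form of \cite[Lemma 2.1]{RWa}. We give a different proof.

\begin{lemma}\label{inc}
{\rm(a)} If $t\ge0$ vanishes outside $I$ and $\theta\ge0$, then $e(t+\theta\one_I)\ge e(t)+\theta c(I)$. Hence, for all $t\ge0$ and $\theta\ge0$,
\begin{equation}\label{layer}
e(t)\ge\int_0^\theta c(\{t>x\})\,dx+e((t-\theta)_+).
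\end{equation}

{\rm(b)} We have $e(\one_I)\ge c(I)$. If equality holds, then $\tr(I)=c(I)$.
\end{lemma}

\begin{proof}
Put $c=c(I)$ and work over $\mathbb C$.

(a) Let $F_0$ be the sum of the terms of $F_Y$ with $p\cdot t=e(t)$. It is the Chow form of the limit cycle $Y_0$ of the varieties $\{(z^{t_j}y_j)_j:y\in Y\}$ as $z\to+\infty$. If points $(z^{t_j}y_j(z))_j$ converge to a point with $y_I=0$, then the $y(z)$ converge to the same point. Hence $Y_0\cap\{y_I=0\}\subset Y\cap\{y_I=0\}$. It follows that $c$ general linear forms in $y_I$, together with $r+1-c$ general linear forms, have no common zero on $Y_0$. So $F_0$ has a monomial whose first $c$ blocks involve only indices in $I$. Its vector satisfies $p\cdot t=e(t)$ and $p(I)\ge c$, which proves the first claim. Applying it between consecutive values of the entries of $t$ gives (\ref{layer}).

(b) The inequality is (a) with $t=0$. Suppose $\tr(I)>c$. Then $c$ general linear forms in $y_I$ cut out on $Y$ a cycle of dimension $r-c$ with a component not contained in $\{y_I=0\}$. By (a), the Chow form of that component involves some $u_{ij}$ with $j\in I$. The Chow form of the cycle is obtained by substituting the $c$ forms for the first $c$ blocks of $F_Y$. Hence some monomial of $F_Y$ has $p(I)>c$.
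\end{proof}

For $0\ne f\in R_u$ with $u\ge1$, let $\ord_t(f)$ be the largest $\alpha$ such that $f$ is a linear combination of monomials $y^{\bf a}$ of degree $u$ with ${\bf a}\cdot t\ge\alpha$. The {\it slope} of $f$ with respect to a pair $t,t'\ge0$ is
$$\frac{\ord_t(f)+\ord_{t'}(f)}u.$$
It is monotone and homogeneous in $(t,t')$. It does not decrease when $f$ is restricted to a subvariety on which it is nonzero. Part (b) below is an analogue of Zhang's inequality on successive minima \cite{Zh}.

\begin{lemma}\label{slope}
{\rm(a)} If $t,t'\in[0,1]^q$ and $u>\deg Y$, some nonzero $f\in R_u$ has slope at least
$$\frac{e(t)+e(t')}{r+1}-\frac{2(2r+1)\deg Y}u.$$

{\rm(b)} Let $t,t'\ge0$ and $\theta\ge0$ satisfy $c(\{t+t'\ge\theta\})=r+1$. If some nonzero form $f$ has slope at least $\mu$, then $e(t)+e(t')\ge r\theta+\mu$.
\end{lemma}

\begin{proof}
Choose a basis $\{f_i\}$ of $R_u$ adapted to both filtrations $\ord_t$ and $\ord_{t'}$, and put $\alpha_i=\ord_t(f_i)+\ord_{t'}(f_i)$. Then $\sum\alpha_i=S_Y(u,t)+S_Y(u,t')$, so (a) follows from Theorem \ref{EF}.

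For (b) we may assume $\mu\ge\theta$, since some coordinate has slope at least $\theta$. Every $g\in R_u$ with $\ord_t(g)+\ord_{t'}(g)\ge\alpha$ lies in the span of the $f_i$ with $\alpha_i\ge\alpha$. The ring $R$ is finite over the algebra generated by the $y_j$ with $t_j+t_j'\ge\theta$. So there is $u_1$ such that each $R_u$ is spanned by monomials of $(t+t')$-weight at least $(u-u_1)\theta$. Let $l=\deg f$. Considering $f^\nu R_{u-\nu l}$, we see that at least $H(u-\nu l)$ of the $\alpha_i$ are at least $(u-u_1)\theta+\nu l(\mu-\theta)$. Therefore
$$\sum_i\alpha_i\ge(u-u_1)\theta H(u)+l(\mu-\theta)\sum_{\nu\ge1}H(u-\nu l).$$
Since $l\sum_{\nu\ge1}H(u-\nu l)\sim uH(u)/(r+1)$, we get (b) by letting $u\to\infty$.
\end{proof}

In the rest of this section we assume that $r\ge1$, that $Y$ lies in no coordinate hyperplane, and that no $N+1$ coordinates have a common zero on $Y$. Adding an index to $I$ raises $c(I)$ by at most one, so
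\begin{equation}\label{sub}
c(I)\ge\min\{r+1,\ |I|-(N-r)\}.
\end{equation}
Call $I$ {\it local} if $Y\cap\{y_I=0\}\ne\varnothing$; then $|I|\le N$. A vector $t\ge0$ is {\it local} if its support is. Call $\omega\in\R^q$ {\it admissible} if $\omega\cdot t\le e(t)$ for all local $t$. A local vector for which equality holds is {\it tight}, and so is its support. By subadditivity, a sum of tight vectors is tight as soon as it is local.

\begin{lemma}\label{tight}
Let $\omega\ge0$ be admissible.

{\rm(a)} Every tight set $I$ satisfies $\omega(I)\ge c(I)$.

{\rm(b)} If $T$ is a sum of tight vectors, $\theta>0$ and $\{T\ge\theta\}$ is not local, then $\omega\cdot(T\wedge\theta)\ge(r+1)\theta$.
\end{lemma}

\begin{proof}
(a) Let $t$ be tight with support $I$. For small $\theta>0$, Lemma \ref{inc} gives $\omega\cdot t=e(t)\ge\omega\cdot(t-\theta\one_I)+\theta c(I)$.

(b) The ratio $\omega\cdot(T\wedge\theta)/\theta$ is nonincreasing in $\theta$, so we may increase $\theta$ until $\{T>\theta\}$ is local. Then (\ref{layer}) gives
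$$\omega\cdot T\ge e(T)\ge(r+1)\theta+\omega\cdot(T-\theta)_+.\qedhere$$
\end{proof}

We now construct Nochka-type weights. Compare \cite[Proposition 2.4]{RWa}; what we need in addition is the pair of tight sets which obstructs a better choice.

\begin{lemma}\label{weights}
There exist $\tau>0$, an admissible $\omega\in[0,\tau]^q$, a tight vector $t^0\in[0,1]^q$ and tight sets $A,B$ such that

{\rm(i)} $t^0_j=1$ whenever $\omega_j<\tau$;

{\rm(ii)} $A$ contains the support of $t^0$, and $A\cup B$ is not local.
\end{lemma}

\begin{proof}
Consider the triples $(\tau,\omega^0,t^0)$ in which $\omega^0\in[0,\tau]^q$ is admissible, $t^0\in[0,1]^q$ is tight for $\omega^0$, and $(\tau-\omega_j^0)(1-t_j^0)=0$ for all $j$. The zero triple is one of them. Since $t^0$ is local, some $t^0_j$ vanishes, and then $\tau=\omega^0_j\le e(\one_{\{j\}})\le1$. So the triples form a compact set. Fix one with $\tau$ maximal.

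The local vectors form a finite union of polyhedral cones on which $e$ is linear. Hence admissibility can be tested on a finite set $\mathcal U$ of local vectors. For $\tau'>\tau$, let $\omega'$ maximize $|\omega'|$ among the admissible vectors with all entries at most $\tau'$. Then $|\omega'|\ge|\omega^0|$. Also $\omega'\ge0$, because $\omega'_+$ is admissible by monotonicity of $e$. By linear programming duality, some nonnegative combination $T\in[0,1]^q$ of the $\omega'$-tight members of $\mathcal U$ has $T_j=1$ whenever $\omega'_j<\tau'$. By maximality of $\tau$, the vector $T$ is not local.

Let $\tau'$ decrease to $\tau$ along a sequence for which the set of tight members of $\mathcal U$ is constant and $\omega'$ has a limit $\omega$. These members are tight for $\omega$, and their sum is not local. Moreover,
$$e(t^0)\ge\omega\cdot t^0=|\omega|-\sum_j\omega_j(1-t^0_j)\ge|\omega^0|-\tau\sum_j(1-t^0_j)=\omega^0\cdot t^0=e(t^0).$$
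So $t^0$ is tight for $\omega$ and (i) holds. Add those members of $\mathcal U$ to $t^0$ one at a time. Let $A$ be the support of the last local sum and $B$ the support of the next summand. Then (ii) holds, and $\tau>0$ because $\omega(B)\ge c(B)\ge1$.
\end{proof}

For such data we put
$$C=C_Y=\frac{r+1}\tau+\sum_{j=1}^q\Bigl(1-\frac{\omega_j}\tau\Bigr).$$
If $s\in\R^q$ satisfies $s_j=1$ whenever $\omega_j<\tau$, then
\begin{equation}\label{id}
\omega\cdot s=r+1+\tau(|s|-C).
\end{equation}
Lemma \ref{tight}(b) with small $\theta$ gives $\omega(A\cup B)\ge r+1$. Hence
\begin{equation}\label{C}
C=|A|+\frac{r+1-\omega(A)}\tau\le|A\cup B|.
\end{equation}

For a family in $N$-subgeneral position, let $\Phi:V\to\P^{q-1}$ be the finite morphism with coordinates $Q_j^{d/\deg Q_j}$. The next lemma is the argument of Evertse and Ferretti \cite{EF2}, with weights.

\begin{lemma}\label{dioph}
Let $W\subset V$ be an irreducible subvariety of dimension $r\ge1$ on which no $Q_j$ vanishes identically, and let $Y=\Phi(W)$. For every $\epsilon>0$ there is a proper closed subset $Z_\epsilon\subset W$ such that, for every field of definition $k$ and every $S$, all but finitely many $\x\in W(k)\setminus Z_\epsilon$ satisfy $\Lambda_S(\x)\le(C_Y+\epsilon)h(\x)$.
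\end{lemma}

\begin{proof}
Both sides are unchanged if we extend $k$ and replace $S$ by the places above it. So we may assume that $W$ is defined over $k$. We include the zeros of the $Q_j$ in $Z_\epsilon$. Put $y=\Phi(\x)$ and $t_{v,j}=\log(\|y\|_v/\|y_j\|_v)\ge0$. Then $h(y)=dh(\x)+O(1)$ and $\sum_{v\in S}|t_v|=d\Lambda_S(\x)+O(1)$. The product formula gives $\sum_{v\in S}t_{v,j}\le h(y)$. By the Nullstellensatz, $(t_v-c_0)_+$ is local for a constant $c_0$ independent of $\x$. Hence $\omega\cdot t_v\le e(t_v)+O(1)$.

Apply Theorem A in the linear span of the $u$-th Veronese image of $Y$, with the monomials of degree $u$ as linear forms. Outside a proper closed subset depending only on $Y$ and $u$, and apart from finitely many points, we get
$$\sum_{v\in S}S_Y(u,t_v)\le(H(u)+1)u\,h(y)+O(1).$$
For $u$ large in terms of $Y$, $\tau$ and $\epsilon$, Theorem \ref{EF} now gives $\sum_{v\in S}e(t_v)\le(r+1+\tau\epsilon/2)h(y)+O(1)$. Therefore
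\begin{align*}
\sum_{v\in S}|t_v|&=\frac1\tau\sum_{v\in S}\omega\cdot t_v+\sum_j\Bigl(1-\frac{\omega_j}\tau\Bigr)\sum_{v\in S}t_{v,j}\\
&\le(C_Y+\epsilon/2)h(y)+O(1).
\end{align*}
Northcott's theorem removes the bounded term.
\end{proof}

\section{Proof of Main Theorem}

Put $\eta=1/(6n(n+1))$. Let $X\subset\P^{q-1}$ be an irreducible variety of dimension at most $n$ and degree at most $\Delta$, with coordinate ring $R$. We consider sets $A,B\subset\{1,\ldots,q\}$ and an index $j\notin B$ satisfying the following condition.

\begin{itemize}
\item[$(*)$] The coordinates $y_{A\cup B}$ have no common zero on $X$, and the ideal $(y_B,y_j)R$ contains a nonzero element $G$ which is a form in $y_A$.
\end{itemize}

In the next two lemmas, slopes are taken with respect to $(\one_A,\ \one_B+\sigma\one_{\{j\}})$, where $0<\sigma\le1$. The form $G$ has slope at least $1+\sigma/\deg G$. We need a gain which does not depend on the degrees.

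We will use the following theorem of Waldschmidt and Skoda \cite{Wa}: the points at which a nonzero polynomial of degree $D$ in $a\ge1$ variables has multiplicity at least $\mu>0$ lie on the zero set of a nonzero polynomial of degree at most $aD/\mu$. It is usually stated for finite sets of points. The general case follows because the polynomials of bounded degree form a finite-dimensional space.

\begin{lemma}\label{pade}
There are $\sigma_0>0$ and $u_0\ge1$, depending only on $n,q,\Delta$, with the following property. If $(*)$ holds and $0<\sigma\le\sigma_0$, then some nonzero form in $R$ of degree at most $u_0$ vanishes at all common zeros on $X$ of the forms of slope at least $1+\eta\sigma$.
\end{lemma}

\begin{proof}
Here ``bounded'' means bounded in terms of $n,q,\Delta$, and all implied constants are bounded.

\vskip0.1cm\noindent
{\it Step 1. A module of small rank.} Let $P=\Qb[w_0,\ldots,w_a]$ be a Noether normalization of $\Qb[y_A]\subset R$ by linear forms, so $0\le a\le n$. Choose $\dim X+1$ linear combinations of $w_0,\ldots,w_a,y_B$ without common zero on $X$. Each $y_i$ satisfies a monic homogeneous equation of degree at most $\Delta$ over the ring they generate. Hence $R$ is generated over $P[y_B]$ by forms of degree at most $q\Delta$, and $\dim R_u\le\Delta^q(u+1)^n$.

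Let $\rho(u)$ be the rank of the $P$-module $PR_u$. It is nondecreasing and $1\le\rho(u)\le\dim R_u$. For $l\ge1$ put $l'=l+\lceil l/n\rceil$. There is a bounded $l$ with $\rho(l'+q\Delta)\le3\rho(l)$. Indeed, the $i$-th iterate of $l\mapsto l'+q\Delta$ starting from $1$ is $O((1+1/n)^i)$, and $(1+1/n)^n<3$. Fix such an $l$, put $\rho=\rho(l)$, and choose $f_1,\ldots,f_\rho\in R_l$ linearly independent over $P$.

The $P$-module $\cM=R/(y_B)^{l'}$ is generated in degrees at most $l'+q\Delta$. So its rank $s$ satisfies $s\le3\rho$. Put $z_i=w_i/w_0$ and $K=\Qb(z_1,\ldots,z_a)$. Let $\overline\cM$ be the part of degree zero of the localization of $\cM$ at the nonzero forms of $P$. It is a $K$-algebra of dimension $s$. For $f\in R_u$ write $\bar f=f/w_0^u\in\overline\cM$, and put $g=\bar y_j$.

Since $G$ is nonzero and integral over $P$, it divides a nonzero form of $P$, so $\bar G$ is a unit. The $\bar y_i$ with $i\in B$ are nilpotent. By $(*)$, $g$ is therefore a unit.

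\vskip0.1cm\noindent
{\it Step 2. A Galois cover.} Let $K'$ be the field generated over $K$ by the eigenvalues of multiplication by $g$, and let $\Gamma=\operatorname{Gal}(K'/K)$. Put
$$\cL(D)=\{\beta\in K':\ w_0^D\beta\text{ is integral over }P\}.$$
Then $\cL(D)\cL(D')\subset\cL(D+D')$, and $\cL(D)\cap K=\Qb[z]_{\le D}$. Setting $y_B=0$ in the monic equation of $y_j$ shows that there are at most $\Delta$ eigenvalues and that they lie in $\cL(1)$.

A general $\Qb$-linear combination $\vartheta$ of the monomials in the eigenvalues with exponents less than $\Delta$ generates a normal basis of $K'/K$. Its discriminant $E_0\in\Qb[z]$ has bounded degree. Taking traces and using Cramer's rule, we get, for a bounded integer $b\ge1$,
\begin{equation}\label{sandwich}
\bigoplus_{\chi\in\Gamma}\Qb[z]_{\le D-b}\,\chi\vartheta\ \subset\ \cL(D)\ \subset\ E_0^{-1}\bigoplus_{\chi\in\Gamma}\Qb[z]_{\le D+b}\,\chi\vartheta.
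\end{equation}
The outer terms are multiples of the regular representation. So for a subgroup $\Gamma'\subset\Gamma$ and a finite-dimensional representation $U$ of $\Gamma'$,
\begin{equation}\label{dim}
\dim(\cL(D)\otimes_{\Qb}U)^{\Gamma'}=[\Gamma:\Gamma']\,\dim U\,\Bigl(\frac{D^a}{a!}+O(D^{a-1})\Bigr).
\end{equation}
Let $E_1$ be $E_0^2$ times the discriminant of the minimal polynomial of $\vartheta$. The normalization of $\mathbb A^a$ in $K'$ is \'etale over $\{E_1\ne0\}$. The derivations $\xi_i=E_1\,\partial/\partial z_i$ of $K'$ commute with $\Gamma$. By (\ref{sandwich}), after enlarging $b$, they map $\cL(D)$ into $\cL(D+b)$ for all $D$.

Write $g=g'+g''$ for the Jordan decomposition of multiplication by $g$, with $g'$ semisimple. There is a $K$-linear isomorphism
$$(\ell_i)_i:\ \overline\cM\longrightarrow\bigoplus_iK(\lambda_i)$$
under which $g'$ acts on the $i$-th summand as an eigenvalue $\lambda_i\ne0$. In particular $\sum_i[K(\lambda_i):K]=s$.

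By the standard degree bounds for radicals, elimination and syzygies \cite{Se,DS}, the module $\cM$ has a presentation over $P$ of bounded size and degrees. The maps $g',g'',\ell_i$ are obtained from it by linear algebra of bounded size. We may thus clear denominators, enlarge the bounded number $b$, and find a nonzero form $E\in P$ of degree at most $b$ such that:
\begin{itemize}
\item $\ell_i(\bar f_\nu)\in\cL(b)$ for all $i,\nu$;
\item $E$ annihilates the $P$-torsion of $\cM$;
\item if ${\bf v}\in\overline\cM$ has $\ell_i({\bf v})\in\cL(D)$ for all $i$, then for $0\le\iota<s$ the element $\bar E(g'')^\iota{\bf v}$ is the image of an element of $R_{D+b}$.
\end{itemize}
The last property holds for all $D$ at once: by (\ref{sandwich}), $E_0{\bf v}$ is a combination of one fixed basis of $\overline\cM$ with polynomial coefficients of degree $D+O(1)$.

We record a consequence. Let $\pi_1,\ldots,\pi_\rho\in\Qb[z]_{\le D_0}$, and suppose that
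\begin{equation}\label{div}
\ell_i\Bigl(\sum_\nu\pi_\nu\bar f_\nu\Bigr)\in\lambda_i^{D_1+s}\cL(D_0-D_1-s)\quad\text{for all }i.
\end{equation}
Then
\begin{equation}\label{ideal}
E^2w_0^{D_0+b}\sum_\nu\pi_\nu f_\nu\in(y_B)^{l'}+(y_j^{D_1}).
\end{equation}
Indeed, $\sum\pi_\nu\bar f_\nu=(g-g'')^{D_1+s}{\bf v}$ with $\ell_i({\bf v})\in\cL(D_0-D_1-s)$. Expanding and using $(g'')^s=0$, we get $\bar E\sum\pi_\nu\bar f_\nu=g^{D_1}\bar f$ with $f\in R_{D_0-D_1+b}$. So $Ew_0^{D_0+b}\sum\pi_\nu f_\nu$ differs in $\cM$ from a multiple of $y_j^{D_1}$ by a torsion element, and (\ref{ideal}) follows.

\vskip0.1cm\noindent
{\it Step 3. The auxiliary forms.} By (\ref{dim}) there is a bounded $b_1$ with $\dim\cL(b_1+b)\le\frac54\dim\cL(b_1)$. Let $D$ be the least multiple of $4n$ with $D\ge5nl'/\sigma$, and put $D'=D/(4n)$. Taking $\sigma_0$ small makes $D$ as large as we need. We look for
$$\varphi_1,\ldots,\varphi_\rho\in(\cL(D)\otimes_{\Qb}\cL(b_1))^\Gamma,$$
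not all zero, such that for every $i$,
\begin{equation}\label{aux}
\sum_\nu\varphi_\nu\cdot(1\otimes\ell_i(\bar f_\nu))\in\lambda_i^{D'}\cL(D-D')\otimes\cL(b_1+b).
\end{equation}
By (\ref{dim}), the number of unknowns is $\rho\dim\cL(b_1)D^a/a!+O(D^{a-1})$. The left side of (\ref{aux}) is invariant under $\operatorname{Gal}(K'/K(\lambda_i))$. Since $\lambda_i\ne0$, (\ref{dim}) bounds the total number of conditions, up to $O(D^{a-1})$, by
$$s\dim\cL(b_1+b)\frac{D^a-(D-D')^a}{a!}\le3\rho\cdot\frac54\dim\cL(b_1)\cdot\frac{D^a}{4\,a!}.$$
As $15/16<1$, a solution exists.

Put $\delta=1/(30nb)$, and let $\xi$ be any composite of $|\xi|\le\delta D$ of the derivations $\xi_i$, the identity included. Let $\pi_\nu^\xi$ be the image of $(\xi\otimes1)\varphi_\nu$ under the multiplication map $K'\otimes K'\to K'$. It is $\Gamma$-invariant, so it is a polynomial in $z$ of degree at most $D+b|\xi|+b_1$. Apply $\xi\otimes1$ to (\ref{aux}) and then multiply the two factors. By the Leibniz rule, the $\pi_\nu^\xi$ satisfy (\ref{div}) with
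$$D_0=D+b|\xi|+b_1+b,\qquad D_1=D'-|\xi|-s.$$
Let $f^\xi$ be the corresponding form in (\ref{ideal}), and let $u$ be its degree. For small $\sigma_0$ we have $D_1\ge D/(5n)\ge l'/\sigma$ and $u\le\frac{31}{30}D+O(1)\le6nl'/\sigma$. Suppose $f^\xi\ne0$. Its order is at least $u-l$ for $\one_A$, because $f^\xi\in P_{u-l}R_l$. Its order is at least $\min\{l',\sigma D_1\}=l'$ for $\one_B+\sigma\one_{\{j\}}$. So its slope is at least
$$1+\frac{l'-l}u\ge1+\frac{\sigma}{6n}\cdot\frac{l'-l}{l'}\ge1+\eta\sigma.$$

\vskip0.1cm\noindent
{\it Step 4. The common zeros.} Write $\varphi_\nu=\sum_{i=1}^L\psi_i\otimes\beta_{i\nu}$, where the $\psi_i\in\cL(D)$ are linearly independent over $\Qb$, the $\beta_{i\nu}$ lie in $\cL(b_1)$, and $L\le\rho\dim\cL(b_1)$ is bounded. After renumbering, $\beta_{11}\ne0$.

Let $y\in X$ be a common zero of all the $f^\xi$. We may assume that $w_0$, $E$ and $E_1$ do not vanish at $y$, since they have bounded degree. Normalize $w_0(y)=1$. For a point $\zeta$ of the cover above $z(y)$, put $c_i(\zeta)=\sum_\nu\beta_{i\nu}(\zeta)f_\nu(y)$. The equations $f^\xi(y)=0$ say that $\sum_ic_i(\zeta)(\xi\psi_i)(\zeta)=0$. Since the $\xi_i$ span the tangent space at $\zeta$, the function $\sum_ic_i(\zeta)\psi_i$ vanishes there to order at least $\delta D$.

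Suppose first that $c_1(\zeta)=0$ for every $\zeta$ above $z(y)$. Fix $\chi\in\Gamma$ with $\Tr_{K'/K}(\beta_{11}\,\chi\vartheta)\ne0$. Multiplying by $(\chi\vartheta)(\zeta)$ and summing over $\zeta$, we see that $y$ is a zero of $\sum_\nu\Tr_{K'/K}(\beta_{1\nu}\,\chi\vartheta)f_\nu$. After multiplication by a power of $w_0$ this is a form of bounded degree. It is nonzero because the $f_\nu$ are independent over $P$.

Suppose now that $c_1(\zeta)\ne0$ for some $\zeta$. Then $a\ge1$, since a nonzero constant cannot vanish. As in Roth's lemma, some generalized Wronskian $\det(\xi^{(i')}\psi_i)_{i',i}$ with all $|\xi^{(i')}|<L$ is nonzero; we fix one independently of $y$. It lies in $\cL(LD+bL^2)$, and a column operation shows that it vanishes at $\zeta$ to order at least $\delta D-L$. Its norm is a nonzero polynomial of degree $O(D)$ with multiplicity at least $\delta D-L$ at $z(y)$. By the theorem of Waldschmidt and Skoda, all such $z(y)$ are zeros of one nonzero polynomial of bounded degree.

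The product of the forms of bounded degree found in this step has the required property.
\end{proof}

The form given by Lemma \ref{pade} may depend on $\sigma$. We remove it by descending through subvarieties.

\begin{lemma}\label{descent}
There is $\sigma_1>0$, depending only on $n,q,\Delta$, with the following property. Suppose that $(*)$ holds and $0<\sigma\le\sigma_1$. Then every irreducible subvariety $Y\subset X$ not contained in $\{G=0\}$ carries a nonzero form of slope at least $1+\eta\sigma$.
\end{lemma}

\begin{proof}
Put $\Delta_0=\Delta$, $\Delta_{i+1}=\Delta_iu_0(n,q,\Delta_i)$ and $\sigma_1=\min_{i\le n}\sigma_0(n,q,\Delta_i)$. Start with $X_0=X$. Suppose that $X_i\supset Y$ is irreducible, of codimension $i$ in $X$ and of degree at most $\Delta_i$. It satisfies $(*)$ with the same $G$. If some form on $X_i$ of slope at least $1+\eta\sigma$ is nonzero on $Y$, we are done. Otherwise, by Lemma \ref{pade}, $Y$ lies in a component $X_{i+1}$ of a hypersurface section of $X_i$, and $\deg X_{i+1}\le\Delta_{i+1}$ by B\'ezout's theorem. The dimension drops each time, so the process stops.
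\end{proof}

\begin{proof}[{\bf Proof of Main Theorem}]
Let $X=\Phi(V)$. It has dimension $n$ and degree at most $\Delta$. Put $M=2N-n+1$ and
$$\sigma_2=\min\Bigl\{\frac{\sigma_1}2,\ \frac1{8n(n+1)\Delta}\Bigr\}.$$

\noindent
{\it Step 1. The exceptional set.} Apply Lemma \ref{slope}(a) to the points of a fine grid in $[0,1]^{2q}$, and round arbitrary points down to the grid. We obtain a finite set $\mathcal F$ of nonzero forms on $X$ such that, for all $s,s'\in[0,1]^q$, some member of $\mathcal F$ has slope at least
\begin{equation}\label{grid}
\frac{e_X(s)+e_X(s')}{n+1}-\frac{\sigma_2}{4(n+1)}
\end{equation}
with respect to $(s,s')$. For each triple $(A,B,j)$ which satisfies $(*)$ on $X$ with a form $G$ of degree at most $\Delta$, fix one such $G$. Let $\Psi$ be the product of these forms $G$, the members of $\mathcal F$ and $y_1,\ldots,y_q$. Its degree is bounded in terms of $n,q,\Delta$. We put $Z=\{\Psi\circ\Phi=0\}$. As $n<q$, its degree is bounded as stated.

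We claim that $C_Y\le M$ for every irreducible $Y\subset X$ of dimension $r\ge1$ on which $\Psi$ is nonzero. This implies the theorem. Indeed, suppose that for some $k,S,\epsilon$ infinitely many points of $V(k)\setminus Z$ violate the inequality. They are dense in some component $W\not\subset Z$ of their Zariski closure with $\dim W\ge1$. This contradicts Lemma \ref{dioph}, since $C_{\Phi(W)}\le M$.

So let $\tau,\omega,t^0,A,B$ be given by Lemma \ref{weights} for $Y$, and suppose that $C=C_Y>M$.

\vskip0.1cm\noindent
{\it Step 2. Two nearly constant tight vectors.} By (\ref{C}) we have $|A\cup B|\ge M+1$, while $|A|,|B|\le N$. Hence $n\ge2$ and
\begin{equation}\label{sizes}
|A\setminus B|,\ |B\setminus A|\ge N-n+2,\qquad|A\cap B|\le n-2.
\end{equation}
Since $\omega(A)\ge1$, (\ref{C}) also gives $\tau\le n/(N-n)$.

If $t^0=0$, then all $\omega_j$ equal $\tau$, and we let $t$ be any tight vector with support $A$. If $t^0\ne0$, its support $I$ satisfies $1\le\omega(I)\le\tau|I|$, so $|I|\ge n$ and $|I\cup B|>N$. In this case we put $t=t^0$ and replace $A$ by $I$. Lemma \ref{weights}(ii), and hence (\ref{sizes}), remain true. In both cases $t_j$ is the largest entry of $t$ whenever $\omega_j<\tau$. Let $t'$ be a tight vector with support $B$.

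Rescale $t$ so that its $3n$-th largest entry on $A\setminus B$ is $1$, and rescale $t'$ likewise on $B\setminus A$. Then $t_j\ge1$ whenever $\omega_j<\tau$, and each of $t,t'$ has fewer than $4n$ entries greater than $1$. Let $\alpha,\beta\ge1$. If $\alpha t+\beta t'$ has more than $N$ entries which are at least $1$, Lemma \ref{tight}(b) and (\ref{id}) give
\begin{equation}\label{trunc}
|(\alpha t+\beta t')\wedge1|\ge C>M.
\end{equation}
This applies with $\alpha=1$ and $\beta$ large, because $|B|+3n>N$. It yields
$$\sum_{j\in A\setminus B}(1-t_j)_+<|A\cup B|-M<n.$$
So fewer than $2n$ entries of $t$ on $A\setminus B$ are less than $1/2$. Thus $2t+t'$ has at least $(N-n+2-2n)+3n>N$ entries which are at least $1$, and (\ref{trunc}) applies again. Arguing in the same way with $t$ and $t'$ exchanged, we obtain
\begin{equation}\label{two}
|(2t)\wedge1|+|t'\wedge1|>M,\qquad|t\wedge1|+|(2t')\wedge1|>M.
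\end{equation}

List the nonzero entries of $t$ and of $t'$ together. There are between $M+1$ and $2N=M+n-1$ of them. Let $A_1\subset A$ and $B_1\subset B$ index the $M$ largest, so that $|A_1|+|B_1|=M$, and let $\sigma$ be the next entry. Then $0<\sigma\le1$. By (\ref{two}),
\begin{equation}\label{flat}
\sum_{j\in A_1}(1-t_j)_+<2n\sigma,\qquad\sum_{j\in B_1}(1-t'_j)_+<2n\sigma.
\end{equation}
Put
$$\theta=1-\frac{4n\sigma}{N-2n}\ge\frac12,\quad A'=A_1\cap\{t\ge\theta\},\quad B'=B_1\cap\{t'\ge\theta\}.$$
By (\ref{flat}), fewer than $N-2n$ of the $M$ largest entries are less than $\theta$. Hence
\begin{equation}\label{nonlocal}
|A'\cup B'|\ge M-(N-2n)-(n-2)>N.
\end{equation}

\vskip0.1cm\noindent
{\it Step 3. All slopes on $Y$ are small.} Put $\Sigma=e_Y(t)+e_Y(t')=\omega\cdot(t+t')$, and let $\mu\ge1$ be the largest entry of $t$ and $t'$. We have $|t\wedge1|+|t'\wedge1|\le M+n\sigma$. So (\ref{id}), applied to $t\wedge1$, gives
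$$\Sigma\le r+1+n\tau\sigma+8n\tau(\mu-1).$$
Lemma \ref{slope}(b), applied to a coordinate, gives $\mu-1\le\Sigma-r\theta-1$. As $8n\tau\le1/10$, we get
$$\Sigma-r\theta-1\le\frac{10}9\bigl(r(1-\theta)+n\tau\sigma\bigr)\le\frac{50}9\cdot\frac{n^2\sigma}{N-2n}.$$
Adding $1-\theta$, and using $n\ge2$ and $N\ge100n^4$, we find
$$\Sigma-(r+1)\theta\le\frac{8n^2\sigma}{N-2n}<\eta\sigma.$$
By Lemma \ref{slope}(b), every nonzero form on $Y$ has slope less than $\theta+\eta\sigma$ with respect to $(t,t')$.

\vskip0.1cm\noindent
{\it Step 4. A form of large slope.} We contradict Step 3 in each of three cases. Put $s=t\wedge1$ and $s'=t'\wedge1$. Recall that the members of $\mathcal F$ are nonzero on $Y$.

\vskip0.1cm
{\it Case 1: $\sigma\ge\sigma_2$.} For $0\le x<\sigma/2$, the sets $\{s>x\}$ and $\{s'>x\}$ have at most $N$ elements each, and their sizes add up to at least $M+1$. By (\ref{sub}), their values of $c_X$ add up to at least $n+2$. Using (\ref{layer}), subadditivity and (\ref{nonlocal}), we get
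\begin{align*}
e_X(s)+e_X(s')&\ge(n+2)\frac\sigma2+e_X\bigl((s-\sigma/2)_++(s'-\sigma/2)_+\bigr)\\
&\ge(n+2)\frac\sigma2+(n+1)\Bigl(\theta-\frac\sigma2\Bigr)=(n+1)\theta+\frac\sigma2.
\end{align*}
By (\ref{grid}), a member of $\mathcal F$ has slope at least $\theta+\sigma/(4(n+1))\ge\theta+\eta\sigma$.

\vskip0.1cm
{\it Case 2: $\sigma<\sigma_2$ and $e_X(\one_{A_1})+e_X(\one_{B_1})>n+1$.} The sum is then at least $n+1+1/\Delta$. By (\ref{flat}), $s\ge(1-2n\sigma_2)\one_{A_1}$ and $s'\ge(1-2n\sigma_2)\one_{B_1}$. By (\ref{grid}), a member of $\mathcal F$ has slope at least
$$(1-2n\sigma_2)(1+8n\sigma_2)-\sigma_2\ge1+\sigma_2\ge\theta+\eta\sigma.$$

\vskip0.1cm
{\it Case 3: $\sigma<\sigma_2$ and $e_X(\one_{A_1})+e_X(\one_{B_1})\le n+1$.} Put $a=|A_1|-(N-n)$ and $b=|B_1|-(N-n)$, so that $a+b=n+1$. By (\ref{sub}) and Lemma \ref{inc}(b), we have $\tr(A_1)=a$ and $\tr(B_1)=b$ on $X$. What follows is symmetric in $t$ and $t'$, so we may assume that $\sigma=t'_j$ with $j\in B\setminus B_1$.

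Let $w$ and $w'$ be systems of linear forms giving Noether normalizations of $\Qb[y_{A'}]$ and $\Qb[y_{B'}]$ on $X$. They have at most $a$ and $b$ members, and by (\ref{nonlocal}) they have no common zero on $X$. So they have exactly $a$ and $b$ members, these are algebraically independent, and the coordinate ring of $X$ is finite over $\Qb[w,w']$.

Each $y_i$ with $i\in B_1$ is algebraic over $\Qb(w')$. Its minimal polynomial stays irreducible over $\Qb(w,w')$, so its coefficients lie in $\Qb[w,w']\cap\Qb(w')=\Qb[w']$. Thus $y_i$ vanishes on $X\cap\{w'=0\}$. By (\ref{sub}), applied to $B_1\cup\{j\}$,
$$\dim(X\cap\{w'=0,\ y_j=0\})\le n-b-1=a-2.$$
The image of $X$ under $(w:w':y_j)$ is a hypersurface $\{F=0\}\subset\P^{n+1}$ of degree at most $\Delta$. It cannot contain the $(a-1)$-dimensional space $\{w'=0,\ y_j=0\}$. So $F(w,0,0)$ is nonzero, and it lies in the ideal $(y_{B'},y_j)$.

Therefore $(A',B',j)$ satisfies $(*)$ with a form of degree at most $\Delta$. The form fixed for this triple in Step 1 is nonzero on $Y$, and $\sigma/\theta\le\sigma_1$. By Lemma \ref{descent}, some nonzero form on $Y$ has slope at least $1+\eta\sigma/\theta$ with respect to $(\one_{A'},\ \one_{B'}+(\sigma/\theta)\one_{\{j\}})$. Since $t\ge\theta\one_{A'}$ and $t'\ge\theta\one_{B'}+\sigma\one_{\{j\}}$, its slope with respect to $(t,t')$ is at least $\theta+\eta\sigma$.

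\vskip0.1cm
Each case contradicts Step 3. Hence $C_Y\le M$, as claimed.
\end{proof}

\section{Proof of Theorem \ref{gap} and examples}

\begin{proof}[{\bf Proof of Theorem \ref{gap}}]
Apply Lemma \ref{weights} to $Y=\Phi(V)$. Put $\kappa=N-n$ and $M=2N-n+1$. By Lemma \ref{dioph}, it suffices to show that the family is split if $C>M-\gamma$. So assume $C>M-\gamma$, and let $t,t'$ be tight vectors with supports $A,B$.

Put $a=c(A)$ and $b=c(B)$, so $1\le a,b\le n$. By (\ref{sub}), $|A|\le\kappa+a$ and $|B|\le\kappa+b$. By (\ref{C}), $|A\cup B|\ge M$, whence $a+b\ge n+1$. Since $\omega(A)\ge a$ and $\tau|B|\ge\omega(B)\ge b$, (\ref{C}) also gives
$$C\le\kappa+a+(n+1-a)\frac{\kappa+b}b=M-\frac{\kappa(a+b-n-1)}b.$$
As $\gamma\le\kappa/n$, we get $a+b=n+1$. So $A$ and $B$ are disjoint, $|A|=\kappa+a$, $|B|=\kappa+b$, and $\omega_j=\tau$ on $B$.

Put $\alpha=\omega(A)-a\ge0$, $\beta=\tau|B|-b\ge0$ and $\lambda=\tau\gamma\Delta\le\tau$. By (\ref{id}), $\alpha+\beta=\tau(M-C)<\tau\gamma$. Thus $b(\lambda+\alpha)+\beta<b\tau\gamma(\Delta+1)\le\tau\kappa$. Since $b(1-\tau)=\tau\kappa-\beta$, this gives
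\begin{equation}\label{room}
\tau+\lambda+\alpha<1.
\end{equation}
By Lemma \ref{inc}(b), it remains to prove that $e(\one_B)=b$ and $e(\one_A)=a$.

Suppose that $e(\one_I)>c(I)$, where $I$ is $A$ or $B$. Shrinking the vector of a monomial of $F_Y$, we find $p\in[0,1]^q$, supported in $I$, with $p(I)=c(I)+1/\Delta$ and $p\cdot s\le e(s)$ for all $s\ge0$. Put
$$p'=\frac{\tau\one_I-\lambda p}{1-\lambda}.$$
By (\ref{room}), $0\le p'_j<1-\alpha$ for all $j$.

First take $I=B$. Then $p'(B)=b+(\beta-\tau\gamma)/(1-\lambda)<b-\alpha$. Since $\tau|t'|=e(t')$, we have $p'\cdot t'\ge e(t')$. Scale so that $\max t'=1$ and $t\ge\one_A$. By (\ref{layer}), (\ref{sub}) and admissibility,
$$\omega\cdot t+e(t')\ge e(t+t')\ge\int_0^1\bigl(a+\min\{|\{t'>x\}|,b\}\bigr)dx+\omega\cdot(t-\one_A).$$
Hence
$$e(t')\ge\int_0^1\bigl(\min\{|\{t'>x\}|,b\}-\alpha\bigr)dx>\int_0^1p'(\{t'>x\})\,dx=p'\cdot t',$$
a contradiction. So $e(\one_B)=b$.

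Now take $I=A$. For $s\in[0,1]^q$ supported in $A$, we have $e(s)+b\ge e(s+\one_B)$. So (\ref{layer}) and (\ref{sub}) give
\begin{equation}\label{top}
e(s)\ge\int_0^1\min\{|\{s>x\}|,a\}\,dx.
\end{equation}
If $p'(A)<a$, this shows that $p'\cdot t<e(t)$. Then $\tau|t|<e(t)=\omega\cdot t$, which is absurd. So $p'(A)\ge a$, and we put
$$\omega^*=\lambda p+(1-\lambda)\frac a{p'(A)}\,p'.$$
Then $\omega^*\le\tau\one_A$ and $\omega^*(A)=a+\tau\gamma$. By (\ref{top}), $\omega^*\cdot t^0\le e(t^0)$. Lemma \ref{weights}(i) now gives
$$\tau|A|-\omega(A)=\tau|t^0|-e(t^0)\le(\tau\one_A-\omega^*)\cdot t^0\le\tau|A|-\omega^*(A).$$
So $\alpha\ge\tau\gamma$, again a contradiction. Hence $e(\one_A)=a$, and the family is split.
\end{proof}

\vskip0.1cm\noindent
\textbf{Example 1.} Let $N>n$ and $\Delta\ge2$. Let $V$ be the cone of dimension $n$ and degree $\Delta$ consisting of the points
$$(x^\Delta:x^{\Delta-1}y:\cdots:y^\Delta:z_1:\cdots:z_{n-1}).$$
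Take the following $2N-n+1$ linear forms: $N$ general rational combinations of $x^\Delta,z_1,\ldots,z_{n-1}$; then $N-n$ copies of $y^\Delta$; and finally $y^{\Delta-1}(x+y)$. Any $N+1$ of them include $n$ of the first kind and one of the others, so they are in $N$-subgeneral position.

The family is not split. Indeed, by (\ref{sub}), each part $I$ of a splitting would have $\tr(I)\le n$ and $|I|-\tr(I)=N-n$. But a set which contains the last form and has $\tr(I)\le n$ is algebraically independent apart from the repetitions of $y^\Delta$. So it has $|I|-\tr(I)<N-n$.

Let $k=\Q$ and $S=\{\infty,2\}$. For general rational $c_i$, the points with $x=2^\nu$, $y=1$ and $z_i=c_ix^\Delta$ satisfy
$$\Lambda_S(\x)=\Bigl(2N-n+1-\frac1\Delta\Bigr)h(\x)+O(1)\qquad(\nu\to\infty).$$
The union of the curves $z_i=c_ix^\Delta$ is Zariski dense in $V$. So $\gamma$ cannot be replaced by any number greater than $1/\Delta$. If the last form is changed to $y^\Delta$, the same points show that the constant in the Main Theorem is optimal.

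\vskip0.2cm\noindent
\textbf{Example 2.} Let $k=\Q$, $S=\{\infty\}$ and $V=\P^n$. Let $L=\sum_{i=0}^n\vartheta^ix_i$, where $\vartheta$ is a real algebraic number of degree $n+1$. Then $N-n+1$ copies of $L$, together with $x_1,\ldots,x_n$, are in $N$-subgeneral position. Dirichlet's theorem gives an infinite sequence in $\P^n(\Q)$ with $\lambda_{L,\infty}\ge(n+1)h-O(1)$.

Identify $\Q^{n+1}$ with $\Q(\vartheta)$ through $L$. Multiplication by an element of $\Q(\vartheta)^*$ carries the sequence to another with the same property, and this group acts transitively on $\P^n(\Q)$. So no proper closed subset contains almost all terms of each of these sequences. Hence the constant $(N-n+1)(n+1)$ of \cite{Q} is optimal if coefficients outside $k$ are allowed, and the assumption that $k$ is a field of definition is necessary in our theorems.

\begin{thebibliography}{99}
\bibitem{Ch} G. V. Chudnovsky, {\it On some applications of diophantine approximations}, Proc. Nat. Acad. Sci. USA 81 (1984), 1926--1930.
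\bibitem{CZ} P. Corvaja and U. Zannier, {\it On a general Thue's equation}, Amer. J. Math. 126 (2004), 1033--1055.
\bibitem{DS} L. van den Dries and K. Schmidt, {\it Bounds in the theory of polynomial rings over fields. A nonstandard approach}, Invent. Math. 76 (1984), 77--91.
\bibitem{Ev} J.-H. Evertse, {\it On the Quantitative Subspace Theorem}, arXiv:1008.2268.
\bibitem{EF1} J.-H. Evertse and R. G. Ferretti, {\it Diophantine inequalities on projective varieties}, Int. Math. Res. Not. 2002, 1295--1330.
\bibitem{EF2} J.-H. Evertse and R. G. Ferretti, {\it A generalization of the Subspace Theorem with polynomials of higher degree}, Dev. Math. 16, Springer, 2008, 175--198.
\bibitem{FW} G. Faltings and G. W\"ustholz, {\it Diophantine approximations on projective spaces}, Invent. Math. 116 (1994), 109--138.
\bibitem{HL} G. Heier and A. Levin, {\it A Schmidt--Nochka theorem for closed subschemes in subgeneral position}, arXiv:2308.11460.
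\bibitem{Mu} D. Mumford, {\it Stability of projective varieties}, Enseign. Math. 23 (1977), 39--110.
\bibitem{Q} S. D. Quang, {\it A generalization of the subspace theorem for higher degree polynomials in subgeneral position}, arXiv:1710.07870.
\bibitem{R} K. F. Roth, {\it Rational approximations to algebraic numbers}, Mathematika 2 (1955), 1--20.
\bibitem{RWa} M. Ru and Z. Wang, {\it The Nochka--Cartan theorem for divisors on projective varieties}, arXiv:2612.27923.
\bibitem{RWo} M. Ru and P.-M. Wong, {\it Integral points of $\P^n-\{2n+1$ hyperplanes in general position$\}$}, Invent. Math. 106 (1991), 195--216.
\bibitem{Schl} H. P. Schlickewei, {\it The $\mathfrak p$-adic Thue--Siegel--Roth--Schmidt theorem}, Arch. Math. 29 (1977), 267--270.
\bibitem{Sch} W. M. Schmidt, {\it Norm form equations}, Ann. of Math. 96 (1972), 526--551.
\bibitem{Se} A. Seidenberg, {\it Constructions in algebra}, Trans. Amer. Math. Soc. 197 (1974), 273--313.
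\bibitem{St} N. Steinmetz, {\it Eine Verallgemeinerung des zweiten Nevanlinnaschen Hauptsatzes}, J. Reine Angew. Math. 368 (1986), 134--141.
\bibitem{V} P. Vojta, {\it A refinement of Schmidt's subspace theorem}, Amer. J. Math. 111 (1989), 489--518.
\bibitem{Wa} M. Waldschmidt, {\it Propri\'et\'es arithm\'etiques de fonctions de plusieurs variables II}, Lecture Notes in Math. 578, Springer, 1977, 108--135; see also the article of H. Skoda in the same volume.
\bibitem{Zh} S. Zhang, {\it Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8 (1995), 187--221.
\end{thebibliography}

\end{document}
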